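\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.2cm}\noindent\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\nxt}{next}

\title{Instance-Optimal Hashing for Variable-Length Items:\\ Tight Query Bounds at Every Load Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many blocks must a hash table read in order to return an item? For items of arbitrary lengths at load factor $1-\eps$, the Catalan hash table of Conway, Koml\'os, and Kuszmaul returns an item $x$ in $1+O(|x|/(\eps B))$ I/Os without knowing the block size $B$. This bound diverges as the table fills.

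We determine the optimal bound for every multiset of item lengths. It is $1+\Theta(|x|/B^*)$, where the \emph{effective block size} $B^*$ solves an explicit equation and is always at least $\max\{\eps B,\sqrt B\}$. One dynamic cache-oblivious table attains this bound for all $B$ at once, with the same update cost as Catalan hashing. In particular, its queries probe $O(|x|)$ cells in expectation however small $\eps$ is, and its static version works at load factor exactly $1$. The matching lower bound allows arbitrary encodings and adaptive probes. It applies when the block alignment is unknown, the cache holds a small fraction of a bit per block, and keys account for a small enough share of the data.
\end{abstract}

\section{Introduction}\label{sec:intro}

A good hash table answers most queries with a single block transfer. Linear probing achieves this at every level of the memory hierarchy, because it keeps each item near the cell to which it hashes~\cite{Knuth}. At load factor $1-\eps$, its graveyard variant spends $1+O(1/(\eps B))$ expected I/Os per operation for every block size $B$~\cite{BKK}.

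Conway, Koml\'os, and Kuszmaul~\cite{CKK} recently extended this guarantee to items of arbitrary lengths. Their \emph{Catalan hash table} nests items inside one another. A query for an item of $|x|$ words scans $O(|x|/\eps)$ cells and incurs $1+O(|x|/(\eps B))$ I/Os, in amortized expectation. Updates cost a factor of $\log^{1+\delta}|x|$ more.

These bounds give $1+o(1)$ I/Os only if $B$ is much larger than $1/\eps$. For small blocks or very full tables, each word retrieved may cost $1/\eps$ probes. The bounds also ignore the lengths of the other items, and they come with no lower bound. We therefore ask: given the lengths of the items and the size of the table, what is the best query cost that \emph{any} data structure can offer? And can a single table offer it for all block sizes?

\paragraph{This Paper: The Effective Block Size.}
We answer both questions. Suppose that a set $S$ of items, of total length $(1-\eps)m$, is stored in $m$ cells. Its \defn{effective block size} is the unique solution $B^*\ge1$ of
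\begin{equation}\label{eq:bstar}
 B^*=\eps B+\frac Bm\sum_{y\in S}|y|\,\min\Bigl\{1,\frac{|y|}{B^*}\Bigr\}.
\end{equation}
We show that the optimal query cost is $1+\Theta(|x|/B^*)$. In other words, each I/O after the first is worth $\Theta(B^*)$ words. The following table gives some values for $0\le\eps\le1/2$.

\begin{center}
\begin{tabular}{ll}
\toprule
Item lengths & $B^*$\\
\midrule
arbitrary & at least $\max\{\eps B,\sqrt B\}$\\
all equal to $\ell\le B$ & $\Theta(\eps B+\sqrt{\ell B})$\\
a $\Theta(a^{-\alpha})$ share of the words is in items of length $\ge a$, for $a\le B$ & $\Theta(\eps B+B^{1/(1+\alpha)})$\\
a constant share of the words is in items of length $\ge B$ & $\Theta(B)$\\
\bottomrule
\end{tabular}
\end{center}

\noindent Here $0<\alpha<1$ is a constant. The last two rows show that variable lengths can make hashing easier. Long items serve their shorter neighbors as well as free space does, and a full table may be as fast as a half-empty one. We prove the result in three parts.

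\paragraph{Part 1: Skipping Nested Items (Static, Any Load Factor).}
We start from the anti-Robin-Hood Catalan hashing (ARCH) layout of~\cite{CKK}, which is the schedule of a preemptive last-in-first-out queue. A scan in this layout spends most of its time on the items nested inside the one that it wants. We skip those items using a small parenthesis-matching index. The cost of a query then depends on the distribution of the gaps between consecutive words of an item. We control this distribution through an exact formula for the time that the queue spends in each state.

\begin{theorem}[Static Upper Bound]\label{thm:static}
Any set of items of total length at most $m$ can be stored in $m$ cells, with $O(1)$ tag bits per cell, so that a query for an item $x$ takes $O(|x|)$ expected time and $1+O(|x|/B^*)$ expected I/Os, simultaneously for every $B$. Negative queries obey these bounds with $|x|=1$.
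\end{theorem}

\paragraph{Part 2: A Matching Lower Bound (Arbitrary Encodings).}
Next we show that no data structure does better on any multiset of lengths. The data structure may know the lengths and $B$, may code items together, and need not store the keys.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is a constant $C$ for which the following holds. Let $\ell_1,\dots,\ell_n$ be positive integers with sum in $[m/2,m]$, and let $B^*$ be their effective block size. Consider a randomized data structure that is given $n$ distinct keys from a universe of size at least $n^2$, the $i$-th with a value of $\ell_iw'$ bits, and that returns the value of any stored key. Suppose that it uses $m$ cells of at most $(1+B^*/(100B))w'$ bits each, and $M\ge1$ bits of cache, where $m\ge CMB$. Then, for some input and some $i$, the query for the $i$-th key reads $\Omega(\ell_i/B^*)$ blocks beyond its first, in expectation.
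\end{theorem}

This is the sense in which our table is instance-optimal: for each multiset of lengths, it minimizes the worst number of extra I/Os per word, up to a constant factor. The hypothesis on the cell size excludes data structures that create free space by compressing the keys. With keys of $O(\log m)$ bits, our own tables meet it, tags included, once the word size is a large enough multiple of $(B/B^*)\log m$.

The theorem also shows that the query scan costs of graveyard hashing and Catalan hashing are optimal, whatever the lengths.

\begin{corollary}[Scan Cost]\label{cor:scan}
In the setting of Theorem~\ref{thm:lower}, let the lengths have sum $(1-\eps)m$ and maximum $\ell_{\max}$, where $0<\eps\le1/2$. If cells have at most $(1+\eps/100)w'$ bits and $m\ge CM\lceil\ell_{\max}/\eps^2\rceil$, then for some input and some $i$, the $i$-th query has expected scan cost $\Omega(\ell_i/\eps)$.
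\end{corollary}

\paragraph{Part 3: Updates by Displacement (Dynamic, High Load Factors).}
The dynamic table of~\cite{CKK} sends new items to a sparse interleaved buffer. A query for a new item then pays for the sparsity of the buffer. We reverse the roles: a new item takes over cells of the static table, and \emph{the words that it displaces} go to the buffer. It takes cells just as ARCH would, which tends to displace words of long items. These are the items that can afford another I/O. This gives our main result.

\begin{theorem}[Dynamic Upper Bound]\label{thm:dynamic}
Let $\eps\in(0,1/2)$ and let $\delta>0$ be a constant. There is a cache-oblivious hash table with $m$ cells and $O(1)$ tag bits per cell that maintains any set of total length at most $(1-\eps)m$, with the following costs for every $B$.
\begin{enumerate}[label=(\arabic*)]
\item A query for an item $x$ takes $1+O(|x|/B^*)$ expected I/Os, where $B^*$ is the effective block size of the current set. Negative queries obey this bound with $|x|=1$.
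\item An insertion or deletion of $x$ takes $1+O(|x|\log^{1+\delta}|x|/(\eps B))$ amortized expected I/Os.
\end{enumerate}
\end{theorem}

Taking $B=1$ and $B=m$ shows that a query probes $O(|x|)$ cells and has scan cost $O(|x|/\eps)$, in expectation. The query bounds need no amortization. The update bound equals that of~\cite{CKK}, and we do not claim that it is optimal. As in~\cite{CKK}, periodic rebuilds need temporary space, here $O(\eps m+\ell_{\max}\eps^{-1}\log m)$ words with high probability, where $\ell_{\max}$ is the largest item length.

\paragraph{Paper Outline.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:paths} develops the queueing estimates used by both upper bounds. Sections~\ref{sec:static}, \ref{sec:lower}, and~\ref{sec:dynamic} carry out Parts 1, 2, and 3. The appendices describe the index and the rebuild.

\subsection{Additional Related Work}

For fixed-size items, Jensen and Pagh~\cite{JP} obtain $1+O(1/\sqrt B)$ I/Os at load factor $1-O(1/\sqrt B)$. Iceberg hashing~\cite{Iceberg} combines this I/O bound with constant time, at a slightly lower load. Both depend on $B$. Rainbow hashing~\cite{BKZ} has constant expected query time even in a full table. Locality without moving items is studied in~\cite{KKW}. We are not aware of a published cache-oblivious table with query cost $1+O(1/\sqrt B)$ at all load factors, even for fixed-size items.

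Pagh, Wei, Yi, and Zhang~\cite{PWYZ} show that, at constant load, cache-oblivious hashing costs $1+\Theta(1/B)$ I/Os when block alignment is unknown. Theorem~\ref{thm:lower} gives the dependence on the load and the lengths. They also show that aligned blocks of power-of-two size allow $1+2^{-\Omega(B)}$ I/Os, so our assumption on alignment cannot be dropped.

Variable-length items are treated by Blandford and Blelloch~\cite{BB}, with a constant-factor loss in space, and by Thorup~\cite{Thorup}, for linear probing with contiguous strings. The static table PaCHash~\cite{KLS} packs items tightly and reads close to $1+|x|/B$ blocks, using a few bits of cache per block. Hence the hypothesis $m\ge CMB$ has the right order. Our union bound over cache contents follows the counting arguments for perfect hashing into buckets~\cite{Mairson,GHSW}. Cell-probe bounds on the time and redundancy of retrieval appear in~\cite{HKLYZZ}.

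From~\cite{CKK} we take the ARCH layout, its interpretation as a queue, and the idea of giving size class $i$ a share $(i+1)^{-1-\delta}$ of an interleaved buffer. Periodic rebuilding comes from~\cite{BKK,CKK}. Our index is a locally stored range min-max tree~\cite{MR,NS}. The product formula behind Lemma~\ref{lem:shallow} is a finite analogue of the classical one for last-in-first-out queues~\cite{Kelly}, and related descriptions are used to encode random trees~\cite{AMP,BDW}. We prove the form that we need.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Items and Hashing.}
We follow the model of~\cite{CKK}. An \defn{item} $x$ is a string of $|x|\ge1$ words holding a key and a value, and $\Vol(S)=\sum_{x\in S}|x|$. A word has $w$ bits, where $w$ is at least a large constant times $\log m$. A \defn{cell} of our tables holds one word and $O(1)$ tag bits. A fully random function $h$ maps keys to $[0,m)$, and the \defn{home} of a key $k$ is the cell $\lfloor h(k)\rfloor$. The operation sequence is independent of $h$. We do not count the time to hash the query key. In cost bounds, $\log s$ means $\max\{1,\log_2s\}$. We write $u^+=\max\{u,0\}$.

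\paragraph{Blocks and Spread.}
The array is divided into blocks of $B\le m$ consecutive cells, at a uniformly random offset that the data structure does not know. A \defn{cache-oblivious} structure does not know $B$ either. An operation pays one I/O for each distinct block that it touches, so we assume that the cache can hold the blocks of one operation. Rebuilds are excepted, and are carried out by sequential passes.

The \defn{spread} of a set of positions $p_1<\dots<p_r$ is $\sum_{i<r}\min\{1,(p_{i+1}-p_i)/B\}$. The expected number of blocks that meet the set is exactly one plus its spread. Adding a position at distance $d$ from the set raises the spread by at most $\min\{1,d/B\}$. The \defn{scan cost} is $p_r-p_1+1$. It is at least $1+B\cdot\text{spread}$, with equality when $B=m$. We treat our tables as circular, since a circle can be folded into a line while at most doubling distances.

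\paragraph{The Effective Block Size.}
For a set $S$ with $\Vol(S)=(1-\eps)m$ and a real $a\ge1$, define
\begin{equation}\label{eq:G}
 G(a)=\eps+\frac1m\sum_{y\in S}|y|\min\Bigl\{1,\frac{|y|}a\Bigr\}
 =1-\frac1m\sum_{y\in S}|y|\Bigl(1-\frac{|y|}a\Bigr)^+ .
\end{equation}
The function $G$ is positive, continuous, and nonincreasing, with $G(1)=1$, while $aG(a)$ is nondecreasing. Equation~\eqref{eq:bstar} says that $B^*=B\,G(B^*)$. It has a unique solution $B^*\ge1$ for each real $B\ge1$, and this solution increases with $B$.

\begin{observation}\label{obs:bstar}
We have $\max\{\eps B,\sqrt B\}\le B^*\le B$, and $(tB)^*\ge\sqrt t\,B^*$ for $t\ge1$. If another instance has $G_0\ge G/4$, then its effective block size is at least $B^*/4$.
\end{observation}
\begin{proof}
The bounds $\eps B\le B^*\le B$ hold because $\eps\le G\le1$. The quantity $(B^*)^2/B=B^*G(B^*)$ is nondecreasing in $B$ and equals $1$ at $B=1$, which gives both square-root bounds. The last claim is trivial if $B^*\le4$, and otherwise follows from $B\,G_0(B^*/4)\ge B\,G(B^*)/4=B^*/4$.
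\end{proof}

\section{Paths in an ARCH Table}\label{sec:paths}

\paragraph{The Layout.}
Let $\Vol(S)\le m$. The \defn{bucket} of a cell $c$ is the concatenation of the items with home $c$, and $Z_c$ is its length. A \defn{cut} is a boundary between cells such that each cyclic interval ending there is home to at most as many words as it has cells. The end of a nonempty prefix that minimizes $\sum_c(Z_c-1)$ is a cut.

Sweep once around the table from a cut, starting with an empty stack. At cell $c$, push the bucket of $c$ with its first word on top, and then pop one word, if there is one, into $c$. The stack is empty again at the end, so the sweep can be continued periodically. The result is the ARCH layout of~\cite{CKK}.

\paragraph{Paths and Links.}
For a cell $c$ and an integer $u\ge0$, let $D_c(u)=u-(Z_{c+1}+\dots+Z_{c+u})$. Let $\tau_c(j)$ be the least $u$ with $D_c(u)=j$, and let $\nxt(c)=c+\tau_c(1)$. Since $D_c$ rises by at most one per step, applying $\nxt$ a total of $j$ times leads to $c+\tau_c(j)$. We call $c,\nxt(c),\nxt(\nxt(c)),\dots$ the \defn{path} from $c$, and we call its steps \defn{links}.

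For $u<\tau_c(1)$, exactly $-D_c(u)$ words pushed after cell $c$ remain on the stack after cell $c+u$. This gives the following.

\begin{observation}\label{obs:paths}
The bucket of $\nxt(c)$ is empty. The cells strictly between $c$ and $\nxt(c)$ hold exactly the words whose homes lie there. The bucket of $c$ occupies the first $Z_c$ cells of the path from $c$.
\end{observation}

\paragraph{The Queue Seen from a Cell.}
Fix a cell $c$ and condition on the set of keys with home $c$. Put $\mu=m-1$. Every other key $k$ has an \defn{arrival time} $t_k=(h(k)-c-1)\bmod m$. These times are independent and uniform in $[0,\mu)$, and cell $c+u$ corresponds to the time interval $[u-1,u)$.

Let $S'\subseteq S$ be any set of items with homes other than $c$, and let $s\ge1$ be an integer with $s+\Vol(S')\le\mu$. Run a preemptive last-in-first-out queue in which a \defn{root} job of size $s$ starts at time $0$ and each $z\in S'$ is a job of size $|z|$ arriving at time $t_z$. Let
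\[
 D(t)=t-\sum_{z\in S':\,t_z\le t}|z|.
\]
Until the root finishes, the service it has received is the running supremum of $D$. It therefore completes its $j$-th unit at the first time $\tau(j)$ at which $D$ reaches $j$. This time is an integer, so $\tau(j)=\tau_c(j)$ when $S'$ contains all items with homes other than $c$.

Let $H(t)$ be the unfinished work at time $t$ of the items that arrived strictly before $t$. Call $t$ \defn{$a$-shallow} if $t<\tau(s)$ and $H(t)<a$. Our main estimate bounds the amount of shallow time. The static table needs only the case $Q=\emptyset$.

\begin{lemma}[Shallow Times]\label{lem:shallow}
Let $a\ge1$, $d>0$, and $Q\subseteq S'$. Consider the $a$-shallow times $t$ such that every item of $Q$ has finished by time $t$ and arrived within cyclic distance $d$ of $t$. Their expected measure is at most $(2d/\mu)^{|Q|}\cdot 8s/G(a)$.
\end{lemma}

\begin{proof}
At a time $t<\tau(s)$, the unfinished jobs are the root and a sequence $\mathbf z=(z_1,\dots,z_j)$ of items, in order of arrival. Let $v=(v_0,\dots,v_j)$ list the service that these jobs have received. Except at arrival times, $H(t)=\sum_{i\ge1}(|z_i|-v_i)$. So $t$ is $a$-shallow when $v$ lies in
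\[
 R_{\mathbf z}=\Bigl\{v\in[0,s)\times\prod_{i\ge1}[0,|z_i|)\ :\ \sum_{i\ge1}(|z_i|-v_i)<a\Bigr\}.
\]

\emph{An exact formula.} Fix $\mathbf z$ and the arrival times of all items outside $\mathbf z$. Define $D^{\mathbf z}$ like $D$, but omitting the items of $\mathbf z$, and let $F(y)=\inf\{t:D^{\mathbf z}(t)>y\}$. Thus $F(y)$ is the moment at which a server working only on the outside items has been idle for $y$ time units. The function $F$ is increasing and is piecewise a translation. Moreover, $F(y)<\mu$ for $y<s+\sum_i|z_i|$.

Up to a null set, the state at time $t$ is $(\mathbf z,v)$ if and only if
\begin{equation}\label{eq:chain}
 t_{z_1}=F(v_0),\quad t_{z_2}=F(v_0+v_1),\quad\dots,\quad t=F(v_0+\dots+v_j).
\end{equation}
Indeed, both conditions say that no outside item is pending at any of these moments, and that the time not spent on outside items goes to the root, $z_1,\dots,z_j$ in turn, in amounts $v_0,\dots,v_j$. The map $v\mapsto(t_{z_1},\dots,t_{z_j},t)$ in~\eqref{eq:chain} is injective and preserves volume. The arrival times of $\mathbf z$ have density $\mu^{-j}$. Hence the expected measure of all $a$-shallow times is exactly
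\[
 A=\sum_{\mathbf z}\mu^{-j}\operatorname{vol}(R_{\mathbf z}).
\]

\emph{The effect of $Q$.} Only sequences $\mathbf z$ disjoint from $Q$ contribute. Fix such a sequence and a point $v$, and let $y=\sum_iv_i$. If all of $Q$ arrives before $F(y)$, then $F(y)=F'(y+\Vol(Q))$, where $F'$ is defined like $F$ but omits $Q$ as well. The right side does not depend on the arrival times of $Q$. These times all lie within distance $d$ of it with probability at most $(2d/\mu)^{|Q|}$. Integrating over $v$ bounds the expectation in the lemma by $(2d/\mu)^{|Q|}A$.

\emph{Bounding $A$.} If $mG(a)<2$, then $A\le m<2/G(a)$. Otherwise, let $\rho_1,\rho_2,\dots$ be independent copies of the following random variable. With probability $|z|/\mu$ for each $z\in S'$, it is uniform in $(0,|z|]$, and with the remaining probability it is infinite. Allowing repetitions in $\mathbf z$ gives
\[
 A\le s\sum_{j\ge0}\Pr[\rho_1+\dots+\rho_j<a]=s\,\E[N],
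\]
where $N$ is the first $j$ with $\rho_1+\dots+\rho_j\ge a$. Since $\sum_{i\le N}\min\{\rho_i,a\}\le2a$, Wald's identity gives $\E[N]\le2a/\E[\min\{\rho_1,a\}]$. Finally, by~\eqref{eq:G},
\[
 \E[\min\{\rho_1,a\}]
 \ge\frac a2\Bigl(1-\frac1\mu\sum_{z\in S'}|z|\Bigl(1-\frac{|z|}a\Bigr)^+\Bigr)
 \ge\frac a2\cdot\frac{mG(a)-1}{m-1}\ge\frac{aG(a)}4 .\qedhere
\]
\end{proof}

We also need to know that the queue rarely becomes deep, and that it drains quickly when the table has free space.

\begin{lemma}[Draining the Queue]\label{lem:drain}
Let $t_0$ be a stopping time, and condition on the history up to $t_0$. Let $b>0$ satisfy $\sigma:=\mu-\Vol(S')-D(t_0)-b\ge0$. Put $W(t)=D(t_0)+b-D(t)$, and let $t_1$ be the first zero of $W$ after $t_0$. Then
\[
 \Pr[W(t)\ge a\text{ for some }t\in[t_0,t_1]]\le b/a
 \qquad\text{and}\qquad \sigma\,\E[t_1-t_0]\le\mu b .
\]
\end{lemma}

\begin{proof}
Let $U(t)$ be the volume of the items of $S'$ that arrive after time $t$. These items are uniform in $(t,\mu)$, so $U(t)/(\mu-t)$ is a martingale. Since $\mu-t-U(t)=\sigma+W(t)$, the ratio $(\sigma+W(t))/(\mu-t)$ is also a martingale, and it is nonnegative until $t_1$. Apply optional stopping at a stopping time $t'\in[t_0,t_1]$, and use $(\mu-t_0)/(\mu-t')\ge1+(t'-t_0)/\mu$. This gives
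\[
 \E[W(t')]+\frac\sigma\mu\,\E[t'-t_0]\le b .
\]
(If $t'$ can equal $\mu$, truncate it and apply Fatou's lemma.) Stopping when $W$ first leaves $(0,a)$ proves the first claim, and stopping at $t_1$ proves the second.
\end{proof}

\begin{lemma}[Link Lengths]\label{lem:links}
Let $L_j=\tau(j)-\tau(j-1)$. For every real $B\ge1$,
\[
 \E\Bigl[\sum_{j=1}^s\min\{1,L_j/B\}\Bigr]\le\frac{9s}{B^*}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:drain} with $t_0=\tau(j-1)$ and $b=1$. If $W$ stays below $a$, then every time in the $j$-th link is $a$-shallow. So at most $s/a$ links, in expectation, contain a time that is not $a$-shallow. By Lemma~\ref{lem:shallow}, the other links have expected total length at most $8s/G(a)$. The expectation is therefore at most $s/a+8s/(BG(a))$. Take $a=B^*$.
\end{proof}

\section{Skipping Nested Items (Static, Any Load)}\label{sec:static}

To use Lemma~\ref{lem:links}, we must follow a link without reading the cells under it. Marking the first and last word of each bucket turns this into a parenthesis-matching problem. Appendix~\ref{app:index} proves the following.

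\begin{lemma}[Navigation Index]\label{lem:index}
With $O(1)$ tag bits per cell, one can move from $p$ to $\nxt(p)=p+L$, for $L<m$, in time $O(L^{1/3})$ while adding $O(\min\{L/B,(L/B)^{1/3}\})$ to the spread, for every $B$.
\end{lemma}

A link much longer than $B$ may cost several I/Os, but such links are rare.

\begin{lemma}[Walking a Path]\label{lem:walk}
Condition on the keys with home $c$, and let $s\le m-1-\Vol(S)+Z_c$. Following the first $s$ links from $c$ takes $O(s)$ expected time and has expected spread $O(s/B^*)$.
\end{lemma}

\begin{proof}
For every $L$,
\[
 \min\{L/B,(L/B)^{1/3}\}\le2\sum_{r\ge0}2^{r/3}\min\{1,L/(2^rB)\}.
\]
By Lemma~\ref{lem:links} and Observation~\ref{obs:bstar}, the expected spread is at most a constant times
\[
 \sum_{r\ge0}\frac{2^{r/3}s}{(2^rB)^*}\le\frac s{B^*}\sum_{r\ge0}2^{-r/6}=O(s/B^*).
\]
The same calculation with $B=1$ bounds the time.
\end{proof}

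\begin{proof}[Proof of Theorem~\ref{thm:static}]
Store the ARCH layout and its index, and mark the last word of each item. A query goes to the home $c$ of its key. If no bucket begins there, the key is absent. Otherwise the query reads the bucket by following $Z_c-1$ links, and compares its key with those in the bucket. Given the bucket, the expected time is $O(Z_c)$ and the expected spread is $O(Z_c/B^*)$. Each item with a different key has home $c$ with probability $1/m$. Hence $\E[Z_c]\le|x|+1$ for a positive query and $\E[Z_c]\le1$ for a negative one.
\end{proof}

\section{A Matching Lower Bound (Arbitrary Encodings)}\label{sec:lower}

A small cache can say little about the keys, so the first probes of the queries behave like independent hashes. Some regions of the array then receive more data than they can hold, and queries must leave those regions. The difficulty is to choose the size of the regions and the items to consider, since the right choice depends on the lengths.

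Fix a data structure as in Theorem~\ref{thm:lower}. A query sees its key, the cache, and a shared random string, and then probes cells adaptively. We may assume that it probes at least one cell. Suppose that, on every input, the $i$-th query has expected spread at most $\theta\ell_i$. Put
\[
 \gamma=G(B^*)=B^*/B\qquad\text{and}\qquad\kappa=1+\gamma/100 .
\]
Our goal is to show that $\theta=\Omega(1/B^*)$.

\subsection{Overflow Forces Spread}

\begin{lemma}\label{lem:overflow}
Let $I$ be a nonempty set of items and let $V=\sum_{i\in I}\ell_i^2$. Let $N$ be an integer with $t=m/N\in[1,B]$. Let $X=\sum_{i\in I}\ell_i\xi_i$, where the $\xi_i$ are independent Bernoulli variables of mean $1/N$, and put $\Phi=N\,\E[(X-\kappa\lceil t\rceil)^+]$. If $\Phi^2\ge8MV$, then
\[
 \theta\ge\frac{t\,\Phi}{8BV}.
\]
\end{lemma}

\begin{proof}
Choose uniformly random distinct keys and uniformly random values. View the array as a circle and divide it into $N$ arcs of length $t$, at a uniformly random shift. Each arc contains at most $\lceil t\rceil$ cells. Let $Y$ be the total length of the items of $I$ whose queries visit more than one arc. Two cells at distance $g$ lie in different arcs with probability at most $\min\{1,g/t\}\le(B/t)\min\{1,g/B\}$. Therefore
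\begin{equation}\label{eq:Yupper}
 \E[Y]\le(B/t)\,\theta V .
\end{equation}

\emph{Every cache state has large overflow.} Fix the shift and the random string. A cache state $z$ assigns a first probe to every key in the universe. Let $X_J$ be the total length of the items of $I$ whose first probe is in the arc $J$, and let $F_z=\sum_J(X_J-\kappa\lceil t\rceil)^+$.

Suppose for the moment that the keys are independent. Then $\E[F_z]=\sum_J\varphi(p_J)$, where $p_J$ is the fraction of the universe sent to $J$, and $\varphi(p)$ is $\E[(X-\kappa\lceil t\rceil)^+]$ with Bernoulli mean $p$. The second derivative of $\varphi$ is a sum of expected second differences of a convex function, so $\varphi$ is convex. By Jensen's inequality, $\E[F_z]\ge N\varphi(1/N)=\Phi$.

Changing the $i$-th key changes $F_z$ by at most $\ell_i$. The bounded-differences inequality~\cite{McD} thus gives
\[
 \Pr[F_z\le\Phi/2]\le\exp\bigl(-2(\Phi/2)^2/V\bigr)\le e^{-4M}.
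\]
By a union bound, $\min_zF_z\le\Phi/2$ has probability at most $2^Me^{-4M}\le1/4$. The keys are distinct with probability at least $1/2$. Conditioned on distinctness, we therefore have $\E[\min_zF_z]\ge\Phi/4$.

\emph{Overflow cannot be encoded away.} Now fix the keys too, and encode the values as follows. Write the actual cache state $z$, followed by the contents of the arcs with $X_J>\kappa\lceil t\rceil$. From this, a decoder can simulate every query of $I$ that stays within one such arc, and can tell which queries these are. Append all other values verbatim. The code is prefix-free and has length at most $M+w'(\sum_{i\le n}\ell_i-F_z+Y)$. Its expected length is at least the entropy $w'\sum_{i\le n}\ell_i$.

It follows that $\E[Y]\ge\Phi/4-M$. Since $\Phi\le V$, we have $\Phi\ge\Phi^2/V\ge8M$. Thus $\E[Y]\ge\Phi/8$, and~\eqref{eq:Yupper} completes the proof.
\end{proof}

\subsection{Choosing the Scale}

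Set $\eta=1/500$. We will discard the longest items, treating their volume as free space, until one of two things happens. Either the remaining items fluctuate enough to fill the free space of an arc, or a single long item is enough to overflow it.

\begin{lemma}\label{lem:scale}
If $\gamma\le\eta/400$ and $C$ is large enough, then there are $I$ and $N$ that satisfy the hypotheses of Lemma~\ref{lem:overflow} and have $t\Phi/V=\Omega(1/\gamma)$.
\end{lemma}

\begin{proof}
Let group $j\ge0$ consist of the items with lengths in $(2^{j-1},2^j]$, and let $j_0=\lfloor\log_2B^*\rfloor$. Discard the groups above $j_0$. Their items are longer than $B^*/2$, so by~\eqref{eq:G} their volume is at most $2(\gamma-\eps)m$. Also discard each remaining group with fewer than $512M/\eta$ items. These groups have total volume $O(MB^*)$, which is at most $\gamma m$ because $m\ge CMB$.

Let $v_jm$ be the volume that remains in group $j$, and define
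\[
 \sigma_j=1-\sum_{i\le j}v_i\qquad\text{and}\qquad r_j=\sum_{i\le j}v_i2^{i-j}.
\]
The squared lengths of the remaining items in groups $0,\dots,j$ sum to between $mr_j2^{j-1}$ and $mr_j2^j$. For $j=j_0$, this sum is at most $\gamma mB^*$ by~\eqref{eq:G}. Hence $r_{j_0}\le4\gamma$. Also, $\sigma_{j_0}\le3\gamma$.

Examine $j=j_0,j_0-1,\dots$ and stop at the first $j$ with $r_j\ge\gamma/\eta$ or $v_j\ge\eta r_j$. The second condition holds at $j=0$, so we do stop. For each $i$ that we passed, $r_{i-1}=2(r_i-v_i)$ lies between $1.5r_i$ and $2r_i$. Consequently $\sum_{j<i\le j_0}v_i\le2\eta r_j$. Writing $a=2^j$, $r=r_j$, and $\sigma=\sigma_j$, we obtain
\[
 r\le2\gamma/\eta,\qquad \sigma\le3\gamma+2\eta r\le7\gamma,\qquad a\ge(1-\sigma)/r\ge\eta/(4\gamma)\ge100 .
\]
Let $I$ consist of the remaining items in groups $0,\dots,j$. Then $mra/2\le V\le mra$. For any $t$ we have $\E[X]=(1-\sigma)t$, and so
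\begin{equation}\label{eq:room}
 \kappa\lceil t\rceil-\E[X]\le2+(\sigma+\gamma)t\le a/50+(\sigma+\gamma)t .
\end{equation}
In both cases below, $t$ is chosen from a range with endpoints a factor of two apart, so we can make $N=m/t$ an integer. Both ranges lie in $[1,B/2]$, because $a/\gamma\le B$.

\emph{Case 1: $r\ge\gamma/\eta$.} Take $t\in[a/r,2a/r]$. Then $V/N\in[a^2/2,2a^2]$ and $\Var X\ge a^2/4$. The summands of $X$ are at most $a$, so its fourth central moment is at most $3(\Var X)^2+a^2\Var X\le7(\Var X)^2$. By H\"older's inequality,
\[
 \E[(X-\E X)^+]=\tfrac12\E|X-\E X|\ge\tfrac12\sqrt{\Var X/7}\ge a/11 .
\]
Here $\sigma+\gamma\le6\eta r$, so~\eqref{eq:room} is at most $a/50+12\eta a$. It follows that $\Phi\ge Na/25$. Thus $\Phi/V\ge1/(50a)$, and $\Phi^2/V\ge N/1250\ge8M$ since $N\ge m/B$.

\emph{Case 2: $v_j\ge\eta r$.} Take $t\in[\eta a/(64\gamma),\eta a/(32\gamma)]$. Let $n_j$ be the number of items in group $j$. Since $v_j>0$, this group was not discarded, and $n_j\ge512M/\eta$. Let $Z$ be its contribution to $X$. Then $\E[Z]=v_jt\le rt\le a/16$, and the sum of $\E[Z]$ and~\eqref{eq:room} is at most $a/4$. Replacing $X-Z$ by its mean, Jensen's inequality gives
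\[
 \E[(X-\kappa\lceil t\rceil)^+]\ge\E[(Z-a/4)^+]\ge\frac a4\Pr[Z>0]\ge\frac{an_j}{8N}.
\]
The last step uses $n_j/N\le2v_jt/a\le1/8$. Also $V\le mv_ja/\eta\le n_ja^2/\eta$. Thus $\Phi/V\ge\eta/(8a)$ and $\Phi^2/V\ge\eta n_j/64\ge8M$.

In both cases $t=\Omega(a/\gamma)$ and $\Phi/V=\Omega(1/a)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\gamma\le\eta/400$, the two lemmas give $\theta=\Omega(1/(\gamma B))=\Omega(1/B^*)$. Otherwise $B^*=\Theta(B)$, and it suffices to prove that $\theta=\Omega(1/B)$.

If at least $m/4$ items have length $1$, apply Lemma~\ref{lem:overflow} to them with $N=m$. Here $V\le m$ and $\Phi\ge0.99\,m\Pr[X\ge2]=\Omega(m)$, so $\theta=\Omega(1/B)$.

If not, the items of length at least $2$ have volume $\Lambda\ge m/4$. Give them random values. These values are determined by the cache and the sequence of cell contents that their queries read. So these queries, of which there are at most $\Lambda/2$, read at least $(\Lambda-M)/\kappa$ cells in total, in expectation. The spread of a query that reads $q$ distinct cells is at least $(q-1)/B$. Hence $\theta\Lambda\ge((\Lambda-M)/\kappa-\Lambda/2)/B=\Omega(\Lambda/B)$.
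\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scan}]
Take $B=\lceil\ell_{\max}/\eps^2\rceil$. By~\eqref{eq:bstar}, $\eps B\le B^*\le\eps B+B\ell_{\max}/B^*\le2\eps B$. So Theorem~\ref{thm:lower} applies, and some query has expected spread $\Omega(\ell_i/(\eps B))$. Its scan cost is at least $B$ times its spread.
\end{proof}

\section{Updates by Displacement (Dynamic, High Load)}\label{sec:dynamic}

Inserting an item into an ARCH table displaces the words on the path from its home. Those words displace others, and the cascade continues to the end of the run. We stop the cascade after its first step, by moving the displaced words to a nearby buffer.

\subsection{The Construction}

\paragraph{Main Cells and Slots.}
The table has $m_0=\lceil(1-\eps/2)m\rceil$ \defn{main cells}, and keys hash to $[0,m_0)$. An item has \defn{class} $i$ if its length is in $[2^i,2^{i+1})$. Let $a_i=2^{i+2}$, and let $P_i$ be the smallest power of two that is at least $c_\delta\,a_i(i+1)^{1+\delta}/\eps$, where $c_\delta$ is a large constant.

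For each $i$ with $P_i\le m_0/100$, we insert a \defn{slot} of $a_i$ contiguous cells after every $P_i$-th main cell and after the last one, counting from a uniformly random origin. The slots occupy at most $\eps m/4$ cells. Averaged over the origin, two main cells at distance $d$ are at physical distance at most $2d$. Our distance bounds below do not depend on the origin, so we measure distances in main cells.

\paragraph{Epochs.}
An update to an item of class $i$ has \defn{weight} $P_i$. An \defn{epoch} is a maximal sequence of operations whose updates have total weight at most $m_0/100$. The update that would exceed this limit is performed by a rebuild, which starts the next epoch. At the start of an epoch, the slots are empty and the main cells hold the table of Theorem~\ref{thm:static} on the current set $T$. The paths and the index of this table do not change during the epoch.

Items inserted during the epoch are \defn{recent}. Let $K_i$ be the set of keys that receive an item of class $i$ at some point in the epoch. The sets $T$ and $K_i$ are independent of $h$, and
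\begin{equation}\label{eq:budget}
 \sum_i|K_i|P_i\le m_0/100 .
\end{equation}

Let $G_0$ and $B_0^*$ refer to $T$ in $m_0$ cells, and let $G$ and $B^*$ refer to the current set in $m$ cells. At most $\eps m/4$ words are deleted in an epoch, so~\eqref{eq:G} gives $m_0G_0\ge mG-3\eps m/4\ge mG/4$. Hence $G_0\ge\eps/4$ and $B_0^*\ge B^*/4$.

\paragraph{Claims.}
A recent item $x$ with home $c$ \defn{claims} the first $2|x|$ cells of the path from $c$, and owns a slot of its class. It is stored as $2|x|$ one-word \defn{nodes}, one for each claimed cell. A node holds half a word of $x$, the home $c$, the address of the slot, its own index $j$, and a bit that marks the last node. A tag bit distinguishes nodes from other words.

Each main cell $p$ has a \defn{list}. It consists of the nodes that claim $p$, followed by the word, possibly blank, that the static table placed there. The nodes are sorted by increasing forward distance from their homes to $p$, with newer items first in case of ties. The first element of the list is stored in $p$. The element after the $j$-th node of $x$ is stored in the $j$-th cell of the slot of $x$. To read an item, we walk its path and follow each list down to the item's element.

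\paragraph{Queries.}
Let $c$ be the home of the query key. The recent items with home $c$ appear at the front of the list of $c$. We read them in this order, stopping if the key is found. If it is not, we read the live items of the static bucket of $c$. These always form a prefix of the bucket, and tag bits record whether the prefix is empty and where it ends.

\paragraph{Insertions.}
To insert an item $x$ with an absent key and home $c$, scan the slots of its class that follow $c$. Take the first one that either has never been used in this epoch, or is vacant and was last used by an item with home $c$. A header word in each slot holds this information. Then walk the path from $c$. At each claimed cell $p$, pass the nodes with homes in $(c,p]$, copy the next element to the slot of $x$, and write the node of $x$ in its place.

\paragraph{Deletions.}
First find the item with a query. If it is recent, overwrite each of its nodes with the element that follows it, and mark its slot vacant. If it is static, rewrite the other live items of its bucket as a prefix of the bucket.

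\subsection{Analysis}

A slot may be far from its item's home if many recent keys hash nearby. For $k\in K_i$, let $J_i(k)$ be the largest $q$ such that some $q$ keys of $K_i$, including $k$, hash into a cyclic interval of length $qP_i$.

\begin{lemma}\label{lem:slot}
The slot of a class-$i$ item with key $k$ lies within $J_i(k)P_i$ main cells after its home.
\end{lemma}

\begin{proof}
An item takes a never-used slot only if all slots of its class used earlier for its home are occupied. So each home uses at most as many slots as it has keys in $K_i$. The used slots are therefore a subset of those that linear probing would fill if each key of $K_i$ were inserted once. In that table, suppose that the run containing the first slot after the home of $k$ has $q$ slots. Then $q$ keys, including $k$, hash into an interval of length $qP_i$. Hence $q\le J_i(k)$, and the item's slot lies in this run.
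\end{proof}

Now fix a main cell $c$. Condition on the set $\mathcal K$ of keys with home $c$ that occur in $T$ or in some $K_i$, and let $\nu=|\mathcal K|$. A \defn{reader} is a walk along $s$ links from $c$ that reads or writes either a recent item with home $c$ or a prefix of the bucket of $c$. For $s\ge1$, we analyze it with the queue of Section~\ref{sec:paths}, where $\mu=m_0-1$ and $S'$ consists of the items of $T$ with other homes. The next lemma explains why displacement is cheap.

\begin{lemma}[Only Shallow Arrivals Interfere]\label{lem:interfere}
Suppose that the reader passes a node of a class-$i$ item with key $k\notin\mathcal K$ at the cell $c+\tau(j)$. Then $t_k<\tau(j)$ and $j<D(t_k)+a_i$. In particular, $t_k$ is $a_i$-shallow.
\end{lemma}

\begin{proof}
The home of $k$ is $c+u$ for some $1\le u\le\tau(j)$. For a recent reader, this follows from the order of the list. For a static reader, it follows from Observation~\ref{obs:paths}, since a path that passes over $c$ avoids the bucket of $c$. Thus $t_k<u\le\tau(j)$.

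The claim of $k$ has at most $a_i-3$ links, and $D$ rises by one along each. So $j\le D(u)+a_i-3\le D(t_k)+a_i-2$. Finally, $D\le j$ before time $\tau(j)$, so $H(t_k)\le j-D(t_k)<a_i$.
\end{proof}

A key may be deleted from $T$ and then inserted again. The positions of the slots in use are therefore correlated with the static layout. The set $Q$ in Lemma~\ref{lem:shallow} lets us handle this.

\begin{lemma}\label{lem:cluster}
For $k\in K_i\cap\mathcal K$, we have $\E[J_i(k)]=O(1+\nu)$. Moreover,
\[
 \E\Bigl[\sum_{k\in K_i\setminus\mathcal K}J_i(k)\,\ind[t_k\text{ is $a_i$-shallow}]\Bigr]
 =O\Bigl(\frac{(1+\nu)\,s\,|K_i|}{m_0\,G_0(a_i)}\Bigr).
\]
\end{lemma}

\begin{proof}
We start with the second claim. Put $\pi=8s/(\mu G_0(a_i))$. Whether $t_k$ is shallow depends only on earlier arrivals. So we may remove the static item with key $k$, if there is one, and Lemma~\ref{lem:shallow} shows that $t_k$ is shallow with probability at most $\pi$. The terms with $J_i(k)\le2\nu+2$ thus contribute $O((1+\nu)\pi|K_i|)$.

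Suppose that $J_i(k)=q>2\nu+2$, and let $r=\lceil q/2\rceil$ and $d=2rP_i$. Then $k$ belongs to an $r$-element set $Q\subseteq K_i\setminus\mathcal K$ whose hashes are pairwise within distance $d$. Call such a set \emph{bad} if some member arrives at a shallow time. We claim that a fixed $r$-element set is bad with probability at most
\begin{equation}\label{eq:bad}
 r\,2^{r-1}(2d/\mu)^{r-1}\pi .
\end{equation}

To see this, let $k'$ be the earliest member of $Q$ with a shallow arrival, and let $Q^-$ be the members that arrive before it. There are $r2^{r-1}$ choices for the pair $(k',Q^-)$. A static item with its key in $Q^-$ arrives on top of at least $a_i$ units of work. That work waits until the item finishes, so the item has finished by the shallow time $t_{k'}$.

Remove the static items with keys in $Q\setminus Q^-$. This does not change the queue before $t_{k'}$, and makes the queue independent of $t_{k'}$. Lemma~\ref{lem:shallow} now gives a factor of $\pi$, and a factor of $2d/\mu$ for each key of $Q^-$ that has a static item. All other members of $Q\setminus\{k'\}$ are independent of the queue and of $t_{k'}$, and each gives a factor of $2d/\mu$ as well. This proves~\eqref{eq:bad}.

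By~\eqref{eq:budget}, $4d|K_i|/\mu\le0.16\,r$. Each bad set accounts for at most $r$ keys, so the remaining terms contribute at most
\[
 \sum_q qr\cdot\frac{|K_i|^r}{r!}\cdot r\Bigl(\frac{4d}\mu\Bigr)^{r-1}\pi
 \le\pi|K_i|\sum_q qr^2e^r(0.16)^{r-1}=O(\pi|K_i|).
\]

For the first claim, $J_i(k)=q>2\nu+2$ requires $r$ keys of $K_i\setminus\mathcal K$ to hash within distance $d$ of cell $c$. This has probability at most $(3d|K_i|/\mu)^r/r!\le(0.12\,e)^r$, which decays geometrically in $q$.
\end{proof}

\begin{lemma}[Cost of a Reader]\label{lem:reader}
Apart from the slots of items with home $c$, the cells touched by a reader have expected spread $O((1+\nu)s/B^*)$.
\end{lemma}

\begin{proof}
If $s=0$, then only cell $c$ is counted. Otherwise, the path and the index contribute $O(s/B_0^*)$ by Lemma~\ref{lem:walk}. Every other touched cell lies in the slot of an interfering item as in Lemma~\ref{lem:interfere}. A class-$i$ slot at distance $d$ from the path adds at most $\min\{1,d/B\}+a_i/B$ to the spread. We show that the slots of class $i$ add
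\begin{equation}\label{eq:class}
 O\Bigl(\frac{(1+\nu)s}{B_0^*}\cdot\frac{|K_i|P_i}{m_0}\Bigr)
\end{equation}
in expectation. Summing over $i$ with~\eqref{eq:budget} then proves the lemma.

\emph{Long items: $a_i>B_0^*$.} Each slot adds at most $1+a_i/B\le2a_i/B_0^*$. By Lemma~\ref{lem:cluster} and $G_0\ge\eps/4$, the expected number of slots is $O((1+\nu)s|K_i|/(\eps m_0))$. Since $a_i/\eps\le P_i$, this gives~\eqref{eq:class}.

\emph{Short items: $a_i\le B_0^*$.} The slot of key $k$ is within $J_i(k)P_i$ of its home. By Lemma~\ref{lem:interfere}, the reader's path has a cell that comes no earlier than this home and no later than the first time after $t_k$ at which $D$ reaches $D(t_k)+a_i$.

Condition on the history up to a shallow $t_k$, and apply Lemma~\ref{lem:drain} with $t_0=t_k$ and $b=a_i$. We have $m_0-\Vol(T)\ge\eps m/2$, and every class that has slots has $a_i\le\eps m/100$. So, for either kind of reader, $\sigma\ge\mu-\Vol(S')-s-a_i\ge\eps m/4$. The expected waiting time is thus $O(a_i/\eps)=O(P_i)$.

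We may therefore charge $O(J_i(k)P_i/B)$ to each key $k$ with a shallow arrival. Lemma~\ref{lem:cluster} gives~\eqref{eq:class}, because $B\,G_0(a_i)\ge B\,G_0(B_0^*)=B_0^*$.
\end{proof}

\subsection{Putting the Bounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Consider a query for a key $k_0$ with home $c$, and let $V_c$ be the total length of the live items with home $c$. The readers used by the query follow at most $2V_c$ links in all. The query never opens the slot of its own key, since it stops at that key's nodes. By Lemmas~\ref{lem:slot}, \ref{lem:cluster}, and~\ref{lem:reader}, its expected spread given $\mathcal K$ is
\[
 O(1+\nu)\cdot\Bigl(\frac{V_c}{B^*}+\sum_i\ \sum_{k\in(K_i\cap\mathcal K)\setminus\{k_0\}}\frac{P_i}B\Bigr).
\]
There are $O(m_0)$ keys other than $k_0$, and each joins $\mathcal K$ independently with probability $1/m_0$. Hence $\E[(1+\nu)V_c]=O(|x|)$, with $|x|=1$ for a negative query. By~\eqref{eq:budget}, the second term contributes $O(1/B)$ in expectation. This proves (1).

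An update to an item $x$ of class $i$ consists of at most one query, one further reader, and, if $x$ is recent, accesses to the slots between its home and its own slot. By the same lemmas, its expected spread is $O(|x|/B^*+P_i/B)=O(P_i/B)$. By Lemma~\ref{lem:rebuild} in Appendix~\ref{app:rebuild}, a rebuild takes $O(m/B)$ expected I/Os. We charge it to the updates of the epoch and the update that triggered it, whose weights total more than $m_0/100$. This adds $O(P_i/B)$ per update. Since $P_i=O(|x|\log^{1+\delta}|x|/\eps)$, part (2) follows.
\end{proof}

\appendix

\section{The Navigation Index}\label{app:index}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
Mark the first cell of each nonempty bucket \textsc{open} and its last cell \textsc{close}. For $q>p$, let the \defn{excess} at $q$ be the number of \textsc{open} marks in $(p,q]$ minus the number of \textsc{close} marks in $(p,q)$. By Observation~\ref{obs:paths}, $\nxt(p)$ is the first $q>p$ whose excess is not positive.

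\paragraph{Summaries.}
A \defn{level-$j$ interval} is an aligned interval of $2^j$ cells contained in $[0,m)$. Its \defn{summary} consists of the total change in excess across it and the minimum excess within it, both relative to its left end. For $j=0$, the summary is given by the cell's marks. For $j\ge1$, it has $O(j)$ bits.

A level-$j$ interval with $j\ge1$ contains $2^{j-\lfloor j/4\rfloor-1}\ge\lceil j/2\rceil$ cells whose index is an odd multiple of $2^{\lfloor j/4\rfloor}$. We divide its summary among the tags of the last $\lceil j/2\rceil$ such cells. Each cell serves at most four intervals and so holds $O(1)$ bits. A summary spans $O((j+1)2^{j/4})$ cells.

\paragraph{The Search.}
Start at $p+1$ and maintain the running excess. At each step, examine the largest interval that begins at the current cell and whose length is at most the distance from $p$ to that cell. If its summary shows that the target is not inside, skip it. Otherwise descend to the target, examining one child per level.

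Only levels with $2^j\le L$ are used, and each is used $O(1)$ times. To see this, note that a skip has level $j$ rather than $j+1$ for one of three reasons. First, the distance from $p$ may be less than $2^{j+1}$, which happens once. Second, fewer than $2^{j+1}$ cells may remain before the end of the array, which happens once per lap. Third, the current index may be an odd multiple of $2^j$. After such a skip, all skips have level above $j$ until fewer than $2^{j+1}$ cells remain, so this also happens once per lap. The search wraps around at most once.

\paragraph{Cost.}
The time is $O(\sum_{2^j\le L}(j+1))=O(L^{1/3})$. The distance between two consecutively examined intervals is at most a constant times the length of the larger one. So the search adds spread
\[
 O\Bigl(\sum_{2^j\le L}\Bigl(\min\Bigl\{1,\frac{2^j}B\Bigr\}+\frac{(j+1)2^{j/4}}B\Bigr)\Bigr).
\]
This is $O(L/B)$ if $L\le B$. If $L>B$, it is $O(1+\log(L/B)+L^{1/3}/B)=O((L/B)^{1/3})$.
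\end{proof}

\section{Rebuilding}\label{app:rebuild}

\begin{lemma}\label{lem:rebuild}
A rebuild takes $O(m/B)$ expected I/Os. With high probability, it uses $O(\eps m+\ell_{\max}\eps^{-1}\log m)$ words of temporary space.
\end{lemma}

\begin{proof}
We remember the cut from which the static table was built, and order the main cells starting there.

\paragraph{Pass 1: Extract the Recent Items.}
Sweep the main cells. Whenever a list begins with a node whose home is the current cell, append that item to a temporary stream and delete it from the table. Removing nodes only shrinks the set of slots that a later reader touches. So a class-$i$ item costs $O(P_i/B)$ expected I/Os beyond the block that the sweep has already loaded, just as for a deletion at the end of the epoch. By~\eqref{eq:budget}, the total is $O(m/B)$. All static words are now back in their cells, and the stream is sorted by home.

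\paragraph{Pass 2: Unnest the Static Items.}
Sweep from right to left, pushing each stored word onto a stack. At an \textsc{open} mark, pop through the first \textsc{close} mark. The popped words form the bucket of the current cell. Using a second stack to reverse them, write its live items at the right end of the main cells, just left of those already written. We never write more words than we have read, so nothing is lost.

\paragraph{Pass 3: Merge.}
Merge the stream into the packed items from left to right, applying the update that triggered the rebuild. Start writing at an offset to the left equal to the volume being added, so that writing never overtakes reading. One more scan computes the prefix sums of $Z_c-1$ and finds a cut for the new set. With a constant number of in-place reversals, rotate the items so that they are sorted by home starting from the new cut, and occupy the last main cells before it.

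\paragraph{Pass 4: Nest and Index.}
Run the sweep of Section~\ref{sec:paths} from the new cut, clearing the slots along the way. When we write cell $c$, the unread items are those with later homes. By the definition of a cut, they fit in the cells after $c$, so again nothing is lost. Finally, compute the summaries in one sweep, with a stack of $O(\log m)$ words. A level-$j$ summary is written $O((j+1)2^{j/4})$ cells behind the sweep, so these writes cost $\sum_j(m/2^j)\cdot O((j+1)2^{j/4}/B)=O(m/B)$ expected I/Os.

\paragraph{Cost and Space.}
All remaining work consists of $O(1)$ scans and $O(m)$ stack operations, which take $O(m/B)$ I/Os. The stream and the triggering item have $O(\eps m+\ell_{\max})$ words. A stack can exceed height $y+1$ only if some cyclic interval of main cells, say of length $u$, is home to at least $u+y$ words of the old or the new set. The expected number is at most $(1-\eps/2)u$, so a Chernoff bound gives probability $\exp(-\Omega(\eps y/\ell_{\max}))$. A union bound over the intervals shows that the stacks have height $O(\ell_{\max}\eps^{-1}\log m)$ with high probability.
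\end{proof}

\end{document}
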